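\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hp}{\mathbin{\widehat{+}}}
\newcommand{\eps}{\varepsilon}

\title{Subsums of partitions via limit shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partitions of $n$ have $(C+o(1))\,e^{2\sqrt{An}}$ different sets of subsums, where $A=0.2144\ldots$ and $C>0$ are given by explicit formulas. This settles a problem going back to Erd\H{o}s, for which the best known bounds were $p(n)^{0.361}$ and $p(n)^{0.768}$. The proof matches almost all sets of subsums bijectively with partitions whose parts are nearly independent. It also gives the limit shape of a random set of subsums, and results for distinct parts and for odd parts.
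\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
Much is known about a partition of a large integer chosen uniformly at random. Far less is known about invariants which take the same value on many partitions. The number of values of such an invariant can be governed by exponentially rare partitions, and the first difficulty is to find out what these look like. This paper treats a classical example, the set of subsums.

A \emph{subsum} of a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ is a number $\sum_{i\in I}\lambda_i$ with $I\subseteq\{1,\ldots,\ell\}$. Let $\Sigma(\lambda)$ be the set of all subsums; we say that $\lambda$ \emph{represents} this set. Put
\[
\T_n=\{\Sigma(\lambda):\lambda\vdash n\},\qquad
\T_n^*=\{\Sigma(\lambda):\lambda\vdash n \text{ has distinct parts}\}.
\]
The problem is to find the growth of $\widehat p(n)=\#\T_n$ and $\widehat q(n)=\#\T_n^*$. As usual, $p(n)$ counts all partitions of $n$, and $q(n)$ counts those with distinct parts.

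\subsection{Brief history}
Erd\H{o}s and Szalay~\cite{ES} showed that almost all partitions of $n$ represent one and the same set, namely $\{0,1,\ldots,n\}$. The study of the other represented sets began in the late 1980s at the suggestion of Erd\H{o}s, with estimates for partitions avoiding a given subsum, see~\cite{ENS}. Work of Del\'eglise, Erd\H{o}s and Nicolas~\cite{DEN} and of Nicolas and S\'ark\"ozy~\cite{NS} gave
\[
p(n)^{0.361}\le \widehat p(n)\le p(n)^{0.773},\qquad q(n)^{0.51}\le \widehat q(n)\le q(n)^{0.96}
\]
for large $n$. In 1999, Aval~\cite{Aval} lowered the upper exponents to $0.768$ and $0.955$. To our knowledge these bounds have not been improved, and it was not known whether $\log\widehat p(n)/\log p(n)$ converges.

\subsection{Limit shapes}
Let $D_\lambda(t)$ be the number of parts of $\lambda$ which are at least $t$. Random partitions $\lambda\vdash n$ have \emph{limit shape} $\Phi$ if $D_\lambda(t\sqrt n)/\sqrt n\to\Phi(t)$ in probability for every $t>0$. When each multiplicity is restricted separately, the multiplicities are independent variables conditioned on the total size~\cite{Fri}, and $\Phi$ is easy to compute.

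DeSalvo and Pak~\cite{DP} showed how to reach classes without this independence. One finds a bijection with a class that has it, proves exponential concentration there, and carries the conclusion back. We obtain the limit shape for $\T_n$ in the same way. Here the class on the other side consists, up to a few additional parts, of partitions into distinct parts from a window $[m,2m)$. Our bijection is defined only outside an exceptional set, and most of the work goes into showing that this set is negligible.

\subsection{New results}
Let $\xi=0.453397\ldots$ be the real root of $\xi^3+2\xi=1$, and put
\begin{equation}\label{eq:const}
a=-\log\xi,\qquad z=1+\xi^2,\qquad A=\int_a^{2a}\log(1+e^{-t})\,dt,\qquad
\beta=\frac{4\xi^2}{1+\xi^2}-\frac{\xi}{1+\xi}.
\end{equation}
Numerically, $a\approx0.79099$, $A\approx0.21443$ and $\beta\approx0.3701$.

Let $\bX$ be the random set which contains $0$, and contains each positive integer independently with probability $\xi/(1+\xi)$. Let $\M$ be the set of nonnegative integers which are not a sum of two different elements of $\bX$. Put
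\[
\mu=\#\M,\qquad \nu=\#\M+\#\{r\in\M: r/2\in\bX\}.
\]

\begin{theorem}\label{thm:main}
The expectations $\E z^\mu$ and $\E z^\nu$ are finite, and as $n\to\infty$,
\[
\widehat p(n)\sim\frac{\xi\,(\xi-\log z)\,\E z^{\nu}}{\sqrt{2A\beta z^3}}\;e^{2\sqrt{An}},\qquad
\widehat q(n)\sim\frac{\xi^3\,\E z^{\mu}}{\sqrt{2A\beta z^3}}\;e^{2\sqrt{An}}.
\]
\end{theorem}

Thus $\log\widehat p(n)/\log p(n)\to\sqrt{6A}/\pi=0.3610\ldots$ and $\log\widehat q(n)/\log q(n)\to\sqrt{12A}/\pi=0.5106\ldots$\,. There is no power of $n$ in front of the exponential. Also, a positive proportion of all sets of subsums come from partitions into distinct parts, although $q(n)/p(n)$ tends to zero faster than any power of $n$.

\begin{theorem}\label{thm:shape}
Choose $T\in\T_n$ uniformly at random, and let $\lambda$ be any partition with the fewest parts among those representing $T$. Let $c=\sqrt A$. Then $\lambda$ has a limit shape $y=\Phi(t)$, given by
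\[
z\,e^{cy}-e^{-ct}=1\qquad\text{for}\quad a/c\le t\le 2a/c,
\]
by $\Phi(t)=(\log z)/c$ for $t\le a/c$, and by $\Phi(t)=0$ for $t\ge 2a/c$.
\end{theorem}

\begin{cor}\label{cor:stat}
For $T$ and $\lambda$ as above, the following limits hold in probability:
\[
\frac{\min (T\setminus\{0\})}{\sqrt n}\to\frac ac\approx1.708,\qquad
\frac{\ell(\lambda)}{\sqrt n}\to\frac{\log z}{c}\approx0.404,\qquad
\frac{n-\#T}{\sqrt n}\to\frac{4a-2\log z}{c}\approx6.025.
\]
\end{cor}

On the logarithmic scale, the method also handles parts in an arithmetic progression.

\begin{theorem}\label{thm:class}
Fix coprime positive integers $r$ and $d$. Let $\widehat p_{r,d}(n)$ be the number of sets represented by partitions of $n$ into parts congruent to $r$ modulo $d$. Then
\[
\log\widehat p_{r,d}(n)\sim2\sqrt{A_d\,n},\qquad\text{where}\quad
A_d=\max_{s>0}\ \frac1d\int_s^{(d+1)s}\log(1+e^{-t})\,dt.
\]
\end{theorem}

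\begin{cor}\label{cor:odd}
Partitions of $n$ into odd parts represent $\exp\bigl((\pi+o(1))\sqrt{n/15}\,\bigr)$ different sets.
\end{cor}

\subsection{Contents of the paper}
Section~\ref{s:ex} explains the bijection through examples, and Section~\ref{s:not} fixes notation. The transfer theorems are stated in Section~\ref{s:transfer}. After the probabilistic estimates of Section~\ref{s:prob}, we deduce the results above in Sections~\ref{s:enum} and~\ref{s:odd}. The transfer theorems are proved in Section~\ref{s:proofs}. Section~\ref{s:final} records the sources of our methods and some questions.

\section{Three motivating examples}\label{s:ex}

\subsection{Distinct parts in a window}
Suppose that the parts of $\lambda$ are distinct and lie in $[m,2m)$. A subsum with two or more terms is at least $2m$, so the parts of $\lambda$ are the elements of $\Sigma(\lambda)\cap[m,2m)$. Hence $\Sigma$ is injective on this class. Optimizing $m$ leads to the constant $A$.

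\subsection{Odd parts}
If the parts are odd, the window can be longer. Distinct odd parts in $[m,3m)$ are recovered as the odd subsums below $3m$. This family turns out to be smaller than the first one, but it shows that an upper bound has to rule out competitors with arithmetic structure.

\subsection{Invisible parts}
Complete $(9,8,7,6,5)$ to a partition of $49$, by adding either the part $14$ or two parts equal to $7$. Both choices give the set of subsums
\[
\{0\}\cup[5,9]\cup[11,38]\cup[40,44]\cup\{49\}.
\]
Adding $9$ and $5$ instead creates the new subsums $10$ and $39$. So additional parts are invisible unless they fill a hole near $2m$. In Theorem~\ref{thm:main}, the ways of filling holes account for $\E z^\nu$, and the invisible parts account for $\xi-\log z$.

\section{Notations and basic results}\label{s:not}

\subsection{Notation}
Partitions are treated as multisets, so $\lambda\cup\lambda'$ adds multiplicities and a \emph{subpartition} is a submultiset. The \emph{part sizes} of $\lambda$ are the distinct values of its parts. A finite set $S$ of positive integers is also a partition. Accordingly $|S|$ is the \emph{sum} of its elements, and $\#S$ is its cardinality. Intervals used as sets of parts or subsums consist of integers. Every $T\in\T_n$ is symmetric under $t\mapsto n-t$.

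For a set $X$ of nonnegative integers, let $X\hp X=\{i+j: i,j\in X,\ i\ne j\}$ and
\[
\M_f(X)=[0,f]\setminus(X\hp X),\qquad
\nu_f(X)=\#\M_f(X)+\#\{r\in\M_f(X):r/2\in X\}.
\]
These depend only on $X\cap[0,f]$, and $0\in\M_f(X)$ always. Throughout, $n$ is large and
\[
L=\sqrt{n/A},\qquad x=e^{-1/L},\qquad Z=e^{2AL}=e^{2\sqrt{An}},\qquad W=[aL,2aL).
\]
Note that $x^{-n}=e^{AL}$. We write $e^{-\Omega(L)}$ for a quantity which is at most $e^{-c'L}$ for some constant $c'>0$.

\subsection{The constants}
The equation for $\xi$ is equivalent to
\begin{equation}\label{eq:z}
z^2=1+\xi.
\end{equation}
Define
\[
w(t)=\log(1+e^{-t}),\quad \rho(t)=-w'(t)=\frac1{1+e^t},\quad
G(s)=\int_s^{2s}w(t)\,dt,\quad H(s)=\int_s^{2s}t\rho(t)\,dt.
\]
The derivative $G'(s)=2w(2s)-w(s)$ has the sign of $e^{-3s}+2e^{-s}-1$. So $G$ increases on $[0,a]$ and decreases afterwards, with $G(a)=A$ and $G''(a)=-\beta<0$. Integration by parts gives $H(s)=G(s)-sG'(s)$ and
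\begin{equation}\label{eq:HV}
H(a)=A,\qquad H'(a)=a\beta,\qquad V:=\int_a^{2a}t^2\rho(t)(1-\rho(t))\,dt=2A-a^2\beta.
\end{equation}

\subsection{Additive and combinatorial tools}
We use two classical theorems.

\begin{theorem}[Roth~\cite{Roth}]\label{thm:roth}
The largest subset of $[0,N]$ without a nontrivial three-term arithmetic progression has $o(N)$ elements.
\end{theorem}

\begin{theorem}[Kneser, see {\cite[Ch.~4]{Nat}}]\label{thm:kneser}
Let $P$ be a nonempty subset of a finite abelian group $\Gamma$, and let $\Gamma_0$ be the stabilizer of the $h$-fold sumset $hP$. Then $\#(hP)\ge h\,\#(P+\Gamma_0)-(h-1)\,\#\Gamma_0$.
\end{theorem}

Suppose that $P$ contains $0$ and generates $\Gamma$. If $hP\ne\Gamma$, then $P+\Gamma_0$ contains at least two cosets of $\Gamma_0$, so $\#(hP)>h\,\#P/2$. Therefore
\begin{equation}\label{eq:kneser}
hP=\Gamma\qquad\text{whenever}\quad h\ge2\,\#\Gamma/\#P.
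\end{equation}

The next lemma is a form of the container method of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap1}.

\begin{lemma}\label{lem:cont}
For every graph on $N$ vertices and every $\Delta\ge1$, there is a family of at most $\sum_{i\le N/\Delta}\binom Ni$ vertex sets, called containers, with the following properties. Every independent set lies in a container, and every container induces a subgraph with all degrees less than $\Delta$.
\end{lemma}

\begin{proof}
Let $I$ be independent, and start with all vertices. While some $v\in I$ has at least $\Delta$ remaining neighbors, record $v$ and delete its neighbors. At most $N/\Delta$ vertices are recorded, and no vertex of $I$ is deleted. Take as container the set of remaining vertices with fewer than $\Delta$ remaining neighbors. It contains $I$ and depends only on the recorded set.
\end{proof}

When $\Delta\to\infty$, the number of containers is $e^{o(N)}$.

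\section{Transfer theorems}\label{s:transfer}

\subsection{Codes}
Consider a triple $(m,X,R)$ with $m\ge1$, $\,0\in X\subseteq[0,m)$ and $R\subseteq\M_{m-1}(X)$. Put $S=m+X$. The \emph{core} $\kappa$ of the triple is the partition consisting of $S$ and of one further part for each $r\in R$, namely
\[
m+r/2\quad\text{if } r/2\in X,\qquad 2m+r\quad\text{otherwise}.
\]
The triple is a \emph{code} if its \emph{slack} $u=n-|\kappa|$ is nonnegative. Its \emph{depth} is $F=\max\M_{m-1}(X)$. Put
\[
T_0=\{0\}\cup S\cup(S\hp S)\cup(2m+R)\cup[3m,\infty).
\]
This set contains every integer greater than $2m+F$. A code is \emph{admissible} if both $u$ and $2u$ lie in $T_0$. For distinct parts we also use $\kappa^*=S\cup(2m+R)$ and $u^*=n-|\kappa^*|\le u$.

Each $T\in\T_n$ defines a triple, which we call the \emph{code of $T$}:
\[
m=\min(T\setminus\{0\}),\qquad m+X=T\cap[m,2m),\qquad R=\{r\in\M_{m-1}(X):2m+r\in T\}.
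\]

\begin{theorem}[First transfer theorem]\label{thm:T1}\
\begin{enumerate}
\item The code of every $T\in\T_n$ is an admissible code, and $T$ agrees with $T_0$ on $[0,3m)$. Conversely, every admissible code is the code of $\Sigma(\kappa\cup(u))$, where a zero part is omitted.
\item The code of every $T\in\T_n^*$ has $u^*=0$ or $u^*\ge2m$. Conversely, every code with $u^*>2m+F$ is the code of a set in $\T_n^*$.
\end{enumerate}
\end{theorem}

\subsection{Regular sets}
Let $0<\eta<1/100$. A code is \emph{$\eta$-regular} if $|m-aL|\le\eta L$ and $F\le\eta L$. A set $T\in\T_n$ is \emph{$\eta$-regular} if its code is, and $T\supseteq[3m,n-3m]$. By Theorem~\ref{thm:T1} and symmetry, a regular set is determined by its code.

\begin{theorem}[Second transfer theorem]\label{thm:T2}
For every fixed $\eta$, all but $o(Z)$ sets in $\T_n$ are $\eta$-regular.
\end{theorem}

Thus, after $o(Z)$ elements are discarded on each side, taking the code is a bijection from $\T_n$ to the admissible $\eta$-regular codes. The next theorem says that the core usually differs from $S$ in boundedly many parts.

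\begin{theorem}[Third transfer theorem]\label{thm:T3}
There are $\eta\in(0,1/100)$ and $c_0>0$ such that the number of $\eta$-regular codes of depth greater than $k$ is $O(e^{-c_0k}Z)$, uniformly in $k\ge0$.
\end{theorem}

\subsection{Covering}
Theorem~\ref{thm:T2} is deduced from a coarser encoding, which applies to every partition.

\begin{theorem}[Covering theorem]\label{thm:cover}
Fix $\eps>0$. For large $n$, there are a family $\Theta$ of at most $e^{\eps L}$ partitions and a family of $e^{o(L)}$ pairs $(m_0,C)$, where $m_0\ge0$ is an integer and, uniformly,
\begin{equation}\label{eq:C}
C\subseteq(m_0,\infty),\qquad \#C\le m_0+o(L),
\end{equation}
with the following property. To every $\pi\vdash n$ one can assign a partition $\theta\in\Theta$, a subset $S$ of one of the sets $C$, and an integer $j\in[0,n]$, so that:
\begin{enumerate}
\item[(i)] $\Sigma(\pi)$ is determined by $\theta\cup S$ and $j$;
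\item[(ii)] $\theta\cup S$ is a subpartition of $\pi$;
\item[(iii)] $\Sigma(\pi)$ and $\Sigma(\theta\cup S)$ agree on $[0,2aL)$.
\end{enumerate}
\end{theorem}

\section{Probabilistic setting}\label{s:prob}

\subsection{Independent parts}
For a finite set $C$ of positive integers, let $\bS_C$ contain each $i\in C$ independently with probability $x^i/(1+x^i)=\rho(i/L)$. Put $Q(C)=\prod_{i\in C}(1+x^i)$. Then $\PP(\bS_C=S)=x^{|S|}/Q(C)$. Hence, for every family $\mathcal F$ of subsets of $C$,
\begin{equation}\label{eq:boltz}
\#\{S\in\mathcal F:|S|\le j\}\le x^{-j}\,Q(C)\,\PP(\bS_C\in\mathcal F).
\end{equation}
For $L/2\le m\le L$, the trapezoid rule gives
\begin{equation}\label{eq:trap}
\log Q\bigl((m,2m)\bigr)=L\,G(m/L)-\tfrac12w(m/L)-\tfrac12w(2m/L)+O(1/L).
\end{equation}
In particular, $Q([m,2m))$ and $Q(W)$ are $O(e^{AL})$. Since $A-G(s)$ is at least a positive multiple of $(s-a)^2$ for $1/2\le s\le1$, we also have
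\begin{equation}\label{eq:summ}
\sum_{L/2\le m\le L}Q\bigl([m,2m)\bigr)=O\bigl(\sqrt L\,e^{AL}\bigr).
\end{equation}

\begin{lemma}\label{lem:llt}
Let $L/2\le m\le L$ and $C\subseteq[m,2m)$ with $\#C\ge0.9m$. Let $\mu_C$ and $\sigma_C^2$ be the mean and variance of $|\bS_C|$. Then $\sigma_C^2\asymp L^3$ and, uniformly in $m$, $C$ and the integer $j$,
\[
\PP(|\bS_C|=j)=\frac{1}{\sqrt{2\pi}\,\sigma_C}\Bigl(e^{-(j-\mu_C)^2/(2\sigma_C^2)}+o(1)\Bigr).
\]
Consequently, $C$ has $O(L^{-3/2}x^{-j}Q(C))$ subsets with sum $j$, and $O(L^{-1/2}x^{-j}Q(C))$ subsets with sum at most $j$.
\end{lemma}

\begin{proof}
The inclusion probabilities are bounded away from $0$ and $1$. So $\sigma_C^2\asymp L^3$, and the central limit theorem applies because the summands are $O(L)$. The characteristic function at $t$ has modulus at most $\exp\bigl(-c'\sum_{i\in C}\sin^2(it/2)\bigr)$, with $c'>0$ absolute.

For $|t|\le1/m$, the sum is at least a constant times $L^3t^2$. For $1/m<|t|\le\pi$, put $h=\lceil1/(4|t|)\rceil$, so that $1/4\le h|t|\le\pi$ and $h\le m/4+1$. There are at least $m/2$ pairs $i,i+h$ in $C$, and each satisfies
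\[
|\sin(it/2)|+|\sin((i+h)t/2)|\ge|\sin(ht/2)|\ge\sin(1/8).
\]
So the sum is at least a constant times $L$. Fourier inversion and dominated convergence now give the local limit. The last assertion follows from $\PP(\bS_C=S)=x^{|S|}/Q(C)$ and $\sum_{i\ge0}x^i=O(L)$.
\end{proof}

\begin{lemma}\label{lem:thin}
For every $\eps>0$ there is $\delta>0$ such that at most $e^{\eps L}$ partitions of size at most $n$ have at most $\delta L$ part sizes.
\end{lemma}

\begin{proof}
For $s,y\in(0,1)$, give $\lambda$ the weight $x^{s|\lambda|}$ times $y$ for each part size. The total weight is
\[
\prod_{i\ge1}\Bigl(1+\frac{y}{e^{si/L}-1}\Bigr)\le e^{L\,I(y)/s},\qquad\text{where}\quad I(y)=\int_0^\infty\log\Bigl(1+\frac y{e^t-1}\Bigr)dt.
\]
So the number in question is at most $\exp\bigl(L(sA+I(y)/s+\delta\log(1/y))\bigr)$. Since $I(y)\to0$ as $y\to0$, it suffices to take $s$, then $y$, then $\delta$ small.
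\end{proof}

\subsection{Missing sums}
The next estimate is delicate. Removing the first $h$ integers from $\bX$ costs about $(1+\xi)^{-h}$ in probability and would create $2h$ missing sums. By~\eqref{eq:z}, their weight $z^{2h}$ cancels this cost exactly. The decay comes from the condition $0\in\bX$.

\begin{lemma}\label{lem:miss}
There is $c_1>0$ such that
\[
e_f:=\E\bigl[z^{\nu_f(\bX)}\,\mathbf 1(f\notin\bX\hp\bX)\bigr]=O(e^{-c_1f}).
\]
In particular, $\E z^\mu\le\E z^\nu<\infty$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:ef}
e_f=\xi^{-1}(1+\xi)^{-f}\sum_Y\xi^{\#Y}z^{\nu_f(Y)},
\end{equation}
summed over $Y$ with $0\in Y\subseteq[0,f]$ and $f\in\M_f(Y)$. The set $\{i\in Y:2i\in\M_f(Y)\}$ contains no three-term progression. By Theorem~\ref{thm:roth}, $\nu_f(Y)\le\#\M_f(Y)+o(f)$.

The integer $f$ has $f/2+O(1)$ disjoint representations as a sum of two different positive integers. So the sets $Y$ with $\#\M_f(Y)\le f/10$ contribute at most
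\[
z^{f/10+o(f)}\bigl(1-\rho(a)^2\bigr)^{f/2}=O(0.97^f).
\]

For the other sets $Y$, let $t=\lfloor\sqrt f\rfloor$, let $D$ consist of the $t$ largest elements of $\M_f(Y)$, and let $h=\min D$. Then $h\ge f/10-t$. Since $0\in Y$, every positive element of $Y$ lies in $Y\hp Y$. Hence
\begin{equation}\label{eq:nu}
\nu_f(Y)\le h-\#\bigl(Y\cap[1,h)\bigr)+o(f).
\end{equation}
Join two different $i,j\in[0,f]$ when $i+j\in D$. The set $Y$ is independent in this graph, so Lemma~\ref{lem:cont} with $\Delta=\sqrt t$ places it in a container $C$. There are $e^{o(f)}$ choices of $(D,C)$. Fix one, and put
\[
b=\#\bigl(C\cap[1,h)\bigr),\qquad b'=\#\bigl([0,f]\setminus C\bigr).
\]
Clearly $b'\ge h-1-b$. All degrees are at most $t$, and the vertices below $h$ have degree at least $t-1$. Counting the edges from $C\cap[1,h)$ to the complement of $C$ gives $b(t-1-\Delta)\le b't$. Thus
\[
b'\ge\max(b,\,h-b)-o(f).
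\]
Put $\omega=(1+\xi/z)/(1+\xi)<1$. By~\eqref{eq:nu} and~\eqref{eq:z}, the sets $Y$ belonging to $(D,C)$ contribute to~\eqref{eq:ef} at most
\[
(1+\xi)^{-f}\,z^{h+o(f)}\,(1+\xi/z)^{b}\,(1+\xi)^{f+1-b'-b}=z^{h-2b'+o(f)}\,\omega^{b}.
\]
If $b\le h/4$, this is at most $z^{-h/2+o(f)}$. If $b>h/4$, it is at most $z^{o(f)}\omega^{h/4}$. Both bounds are exponentially small in $f$, which proves the estimate.

By the Borel--Cantelli lemma, $\M$ is almost surely finite. When $\max\M=f$ we have $\nu=\nu_f(\bX)$, so $\E z^\nu\le\sum_fe_f<\infty$.
\end{proof}

\section{Enumeration and the limit shape}\label{s:enum}

Fix $\eta$ as in Theorem~\ref{thm:T3}. In this section ``regular'' means $\eta$-regular, and all codes that we count satisfy $|m-aL|\le\eta L$.

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorems~\ref{thm:T1} and~\ref{thm:T2}, $\widehat p(n)$ equals the number of admissible regular codes, up to $o(Z)$. Fix $k$, and call a code \emph{standard} if $R\subseteq[0,k]$ and
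\[
u>2m+k\qquad\text{or}\qquad u\in S\cap(m+k,2m).
\]
Let $N_k$ be the number of standard codes. A standard code of depth at most $k$ is admissible and regular. So a code which is standard or admissible regular, but not both, is of one of three types.
\begin{enumerate}
\item It is regular of depth greater than $k$. There are $O(e^{-c_0k}Z)$ of these.
\item It has $R\subseteq[0,k]$ and $F>\eta L$. For $\eta L<f<m$, the integer $2m+f$ has at least $\eta L/2$ disjoint representations as a sum of two different elements of $[m,2m)$. The set $\bS_{[m,2m)}$ contains none of these pairs with probability $e^{-\Omega(L)}$. By~\eqref{eq:boltz}, there are $o(Z)$ such codes.
\item It has $R\subseteq[0,k]$ and $u\in\{0\}\cup[m,m+k]\cup[2m,2m+k]$. Given $m$, there are boundedly many choices of $X\cap[0,k]$, $R$ and $u$, and they determine the sum of $S\cap(m+k,2m)$. By Lemma~\ref{lem:llt} and~\eqref{eq:summ}, there are $O_k(Z/L)$ such codes.
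\end{enumerate}
Therefore
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\ |\widehat p(n)-N_k|/Z=O(e^{-c_0k}).
\end{equation}

To compute $N_k$, fix $Y=X\cap[0,k]$ and $R\subseteq\M_k(Y)$. Let $C=(m+k,2m)$, and let $b$ be the sum of the parts of $\kappa$ that come from $Y$ and $R$. The number of standard codes with these $Y$, $R$ and a given $m$ is exactly
\begin{equation}\label{eq:exact}
x^{b-n}Q(C)\Biggl[\ \sum_{u>2m+k}x^u\,\PP\bigl(|\bS_C|=n-b-u\bigr)
+\sum_{u\in C}\frac{x^{2u}}{1+x^u}\,\PP\bigl(|\bS_{C\setminus\{u\}}|=n-b-2u\bigr)\Biggr].
\end{equation}
Write $m=aL+y\sqrt L$. By Lemma~\ref{lem:llt} and~\eqref{eq:trap}, the expression~\eqref{eq:exact} is $O(L^{-1/2}Ze^{-c'y^2})$ for some $c'>0$. This allows us to use dominated convergence in the sum over $m$.

Now let $y$ stay bounded. Put $\omega_Y(r)=\xi$ if $r/2\in Y$, and $\omega_Y(r)=\xi^2$ otherwise. Since $w(a)=2\log z$ and $w(2a)=\log z$, we have
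\[
x^b\to\xi^{\#Y}\prod_{r\in R}\omega_Y(r),\qquad Q(C)\sim(1+\xi)^{-k}\,z^{-3/2}\,e^{AL-\beta y^2/2}.
\]
By~\eqref{eq:HV}, the random sums in~\eqref{eq:exact} have mean $L^2H(m/L)+O(L)=n+a\beta yL^{3/2}+O(L)$ and variance $(V+o(1))L^3$. The terms with $u>L^{5/4}$ are negligible. In the other terms, every probability is uniformly asymptotic to
\[
(2\pi VL^3)^{-1/2}\,e^{-(a\beta y)^2/(2V)}.
\]
The weights of these probabilities add up to $(1+o(1))L$ times
\[
\int_{2a}^\infty e^{-t}\,dt+\int_a^{2a}\bigl(e^{-t}-\rho(t)\bigr)\,dt=\xi-\log z.
\]
The sum over $m$ is a Riemann sum with mesh $L^{-1/2}$ for
\[
\frac1{\sqrt{2\pi V}}\int_{-\infty}^\infty\exp\Bigl(-\frac{\beta y^2}2-\frac{(a\beta y)^2}{2V}\Bigr)dy
=\frac1{\sqrt{\beta(V+a^2\beta)}}=\frac1{\sqrt{2A\beta}}.
\]
Finally, \eqref{eq:z} gives
\begin{equation}\label{eq:sumR}
\sum_{R\subseteq\M_k(Y)}\ \prod_{r\in R}\omega_Y(r)=z^{\nu_k(Y)},
\end{equation}
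and $\xi^{\#Y}(1+\xi)^{-k}=\xi\,\PP(\bX\cap[0,k]=Y)$. Summing over $Y$ and $R$, we obtain
\[
\lim_{n\to\infty}\frac{N_k}{Z}=\frac{\xi\,(\xi-\log z)}{\sqrt{2A\beta z^3}}\ \E z^{\nu_k(\bX)}.
\]
As $k\to\infty$, the expectation increases to $\E z^\nu$, which is finite by Lemma~\ref{lem:miss}. Together with~\eqref{eq:approx}, this proves the formula for $\widehat p(n)$.

For $\widehat q(n)$, call a code standard if $R\subseteq[0,k]$ and $u^*>2m+k$. We have $\T_n^*\subseteq\T_n$, so Theorem~\ref{thm:T2} still applies. By Theorem~\ref{thm:T1}(2), the analogue of~\eqref{eq:approx} holds, with $u^*\in\{0\}\cup[2m,2m+k]$ in type~(3). In~\eqref{eq:exact}, $b$ is now computed from $\kappa^*$ and only the first sum remains. So $\xi-\log z$ is replaced by $\xi^2$, and every $\omega_Y(r)$ by $\xi^2$. The right side of~\eqref{eq:sumR} becomes $z^{\#\M_k(Y)}$, and the second formula follows. \qed

\subsection{Proof of Theorem~\ref{thm:shape} and Corollary~\ref{cor:stat}}
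We now know that $\#\T_n\asymp Z$. By Theorem~\ref{thm:T2}, the random set $T$ is regular with probability tending to $1$. Since that theorem holds for arbitrarily small parameters, $m/L\to a$ in probability. By Theorem~\ref{thm:T3}, the depth $F$ is bounded in probability.

Fix $t\ge0$, $\eps>0$ and $k$. For each $m$, Hoeffding's inequality shows that the number of elements of $\bS_{[m,2m)}$ which are at least $t\sqrt n$ deviates from its mean by more than $\eps L$ with probability $e^{-\Omega(L)}$. By~\eqref{eq:boltz}, the set $S$ shows such a deviation for only $o(Z)$ codes of depth at most $k$. When $m/L\to a$, the mean divided by $\sqrt n=cL$ tends to
\[
\frac1c\int_a^{2a}\rho(s)\,\mathbf 1(s\ge ct)\,ds=\Phi(t).
\]
Hence $D_S(t\sqrt n)/\sqrt n\to\Phi(t)$ in probability, for every $t\ge0$.

The set $T'=\Sigma(\kappa\cup(u))$ has the same code as $T$. So $T\mapsto T'$ is injective on regular sets, and $T'=T$ if both are regular. By Theorem~\ref{thm:T2}, $T'=T$ with probability tending to $1$. In that case $\ell(\lambda)\le\#S+\#R+1\le\#S+F+2$. Every partition representing $T$ contains $S$, so $0\le D_\lambda-D_S\le F+2$.

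This proves the theorem and the first two limits of the corollary. For the third, a regular set omits $2(2m-\#S)+O(F+1)$ integers of $[0,n]$. \qed

\section{Odd parts and generalizations}\label{s:odd}

\subsection{Proof of Theorem~\ref{thm:class}}
For the upper bound, put $\Lambda=\sqrt{n/A_d}$ and apply Theorem~\ref{thm:cover} to partitions with parts congruent to $r$ modulo $d$. The set $S$ then lies in the subset $C'$ of $C$ in this residue class. By~\eqref{eq:C} and the monotonicity of $w$,
\[
\sum_{i\in C'}w(i/\Lambda)\le\frac\Lambda d\int_{m_0/\Lambda}^{(d+1)m_0/\Lambda}w(t)\,dt+o(\Lambda)\le(A_d+o(1))\Lambda.
\]
Use~\eqref{eq:boltz} with $e^{-1/\Lambda}$ in place of $x$. It shows that $C'$ has at most $e^{(2A_d+o(1))\Lambda}$ subsets with sum at most $n$. There are at most $e^{\eps L+o(L)}$ choices of $(\theta,j,C)$, and $\eps$ is arbitrary.

For the lower bound, let $s$ attain the maximum defining $A_d$. As in~\eqref{eq:HV}, integration by parts at this critical point gives $d^{-1}\int_s^{(d+1)s}t\rho(t)\,dt=A_d$. Now put $\Lambda=(1-\eps)\sqrt{n/A_d}$, and let $C$ consist of the integers in $[s\Lambda,(d+1)s\Lambda)$ congruent to $r$. Include each $i\in C$ in a random set independently with probability $\rho(i/\Lambda)$. By Chebyshev's inequality, its sum is $(A_d+o(1))\Lambda^2$ with probability at least $1/2$. Each set $S$ with such a sum has probability $e^{-(2A_d+o(1))\Lambda}$, so there are at least $e^{(2A_d+o(1))\Lambda}$ of them.

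Since $n-|S|\asymp n$ and $\gcd(r,d)=1$, we can complete $S$ to a partition $\pi\vdash n$ with at most $d$ further parts, all congruent to $r$ and larger than $(d+1)s\Lambda$. A subsum of $\pi$ lying in $C$ has between $1$ and $d$ terms, and its residue forces exactly one term. Hence $\Sigma(\pi)\cap C=S$, and different sets $S$ give different sets of subsums. Let $\eps\to0$. \qed

\subsection{Proof of Corollary~\ref{cor:odd}}
We must show that $A_2=\pi^2/60$. Let $\gamma=(\sqrt5-1)/2$, and let $\cL(u)=\mathrm{Li}_2(u)+\frac12\log u\,\log(1-u)$ be the Rogers dilogarithm. We use the standard identities (see~\cite{Zag})
\begin{gather*}
\cL(\gamma)=\pi^2/10,\qquad \cL(u)+\cL(1-u)=\pi^2/6,\\
\cL(u)+\cL(v)=\cL(uv)+\cL\Bigl(\frac{u(1-v)}{1-uv}\Bigr)+\cL\Bigl(\frac{v(1-u)}{1-uv}\Bigr),\\
\int_{-\log u}^\infty w(t)\,dt=-\mathrm{Li}_2(-u)=\cL\Bigl(\frac u{1+u}\Bigr)+\frac12\log u\,\log(1+u),
\end{gather*}
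valid for $u,v\in(0,1)$. Define $y\in(0,1)$ by $y^2=\gamma(1-y)$. This equation and $\gamma^2=1-\gamma$ give
\[
1+y=\frac{\gamma^3}{y^3},\quad 1+y^3=\frac\gamma y,\quad 1-y^2=\frac{\gamma^2}y,\quad
1-\frac{y^3}\gamma=\frac{y^2}{\gamma^2},\quad 1-\gamma y^2=\frac{\gamma^3}{y^2}.
\]
The critical points of $\int_s^{3s}w$ are given by $(1+u^3)^3=1+u$, where $u=e^{-s}$. This reduces to $3u^2+3u^5+u^8=1$, so there is only one. By the first two relations above, it is $u=y$. The logarithmic terms then cancel, and
\[
2A_2=\cL(\alpha_1)-\cL(\alpha_2),\qquad \alpha_1=\frac y{1+y}=\frac{y^4}{\gamma^3},\qquad \alpha_2=\frac{y^3}{1+y^3}=\frac{y^4}{\gamma}.
\]
The five-term identity at $(u,v)=(\alpha_1,\gamma^2)$, $(1-\alpha_1,\gamma^2)$ and $(y^2,\gamma)$ reads
\begin{align*}
\cL(\alpha_1)+\cL(\gamma^2)&=\cL(\alpha_2)+\cL(y^3/\gamma)+\cL(y^2),\\
\cL(1-\alpha_1)+\cL(\gamma^2)&=\cL(y^3/\gamma)+\cL(y)+\cL(\gamma y^2),\\
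\cL(y^2)+\cL(\gamma)&=\cL(\gamma y^2)+\cL(\alpha_2)+\cL(y).
\end{align*}
Adding the first and third lines and subtracting the second gives $4A_2=\pi^2/6-\pi^2/10=\pi^2/15$. \qed

\section{Proofs of transfer theorems}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:T1}}
Let $T=\Sigma(\pi)$. The smallest part of $\pi$ is $m$, and its part sizes below $2m$ are exactly the elements of $S$. A subsum below $3m$ has at most two terms, and if it has two, both lie in $S$. It follows that $T$ and $T_0$ agree on $[0,3m)$. It also follows that, for each $r\in R$, either $2m+r$ is a part of $\pi$ or $m+r/2$ is a repeated part.

The set $U=\{v\ge0:v\in T_0,\ 2v\in T_0\}$ is closed under addition. Indeed, let $v,v'\in U$ be positive. Then $2(v+v')\ge3m$. If $v+v'<3m$, then $v,v'\in S$, so $v+v'$ lies in $S\hp S$ or equals $2v$.

Remove from $\pi$ one copy of each element of $S$. Every remaining part lies in $U$, being either at least $2m$ or repeated in $\pi$. For each $r\in R$ choose a remaining part equal to $2m+r$ or $m+r/2$; different $r$ give different parts. The chosen part exceeds the corresponding part of $\kappa$ by $0$ or by $m+r/2$. The second case occurs only if $r/2\in X$, and then $m+r/2\in U$. So $u=n-|\kappa|$ is a sum of elements of $U$. Hence $u\in U$, and the triple is an admissible code.

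Conversely, take an admissible code. The parts of $\kappa\cup(u)$ lie in $T_0$, those below $2m$ lie in $S$, and twice any repeated part lies in $T_0$. So all subsums below $3m$ lie in $T_0$. Every element of $T_0\cap[0,3m)$ is a subsum of $\kappa$. This proves~(1).

If $\pi$ has distinct parts, then it contains $\kappa^*$, and its other parts are at least $2m$. So $u^*=0$ or $u^*\ge2m$. If a code has $u^*>2m+F$, then $u^*$ lies in $T_0$ and exceeds all parts of $\kappa^*$. So $\kappa^*\cup(u^*)$ has distinct parts, and its subsums agree with $T_0$ on $[0,3m)$. This proves~(2). \qed

\subsection{Proof of Theorem~\ref{thm:T3}}
We count the $\eta$-regular codes of depth $f$. Fix $m$, the set $Y=X\cap[0,f]$, which satisfies $f\in\M_f(Y)$, and $R\subseteq\M_f(Y)$. Let $b$ be the sum of the parts of $\kappa$ coming from $Y$ and $R$. The rest of $S$ is a subset of $(m+f,2m)$ with sum at most $n-b$. By Lemma~\ref{lem:llt}, the number of choices for it is
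\[
O\Bigl(L^{-1/2}\,e^{AL}\,Q\bigl([m,2m)\bigr)\cdot\frac{x^b}{Q([m,m+f])}\Bigr).
\]
For $0\le i\le f$ we have $x^{m+i}\le e^{\eta}\xi$, $\ x^{2m+i}\le e^{2\eta}\xi^2$ and $1+x^{m+i}\ge e^{-2\eta}(1+\xi)$. So the identities~\eqref{eq:sumR} and~\eqref{eq:ef} give
\[
\sum_{Y,R}\frac{x^b}{Q([m,m+f])}\le e^{5\eta(f+1)}(1+\xi)^{-f-1}\sum_Y\xi^{\#Y}z^{\nu_f(Y)}\le e^{5\eta(f+1)}\,e_f.
\]
By~\eqref{eq:summ} and Lemma~\ref{lem:miss}, there are $O(e^{(5\eta-c_1)f}Z)$ codes in all. Take $\eta\le c_1/10$ and sum over $f>k$. \qed

\subsection{Partitions with many part sizes}
The following lemma is in the spirit of the theorems of Freiman~\cite{Fre} and S\'ark\"ozy~\cite{Sar} on subset sums of dense sets.

\begin{lemma}\label{lem:period}
For every $\gamma>0$ there is $K\ge2$ such that the following holds for large $M$. Among partitions $\sigma$ with all parts at most $M$ and with at least $\gamma M$ part sizes, $\Sigma(\sigma)$ is determined by $|\sigma|$ and $\Sigma(\sigma)\cap[0,KM]$.
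\end{lemma}

\begin{proof}
Put $\gamma_1=\gamma/5$, $\ h=\lceil10/\gamma_1^2\rceil$, $\ d=h!$ and $K=2h+d$. We first claim that if $S\subseteq[1,M]$ and $\#S\ge\gamma_1M$, then $\Sigma(S)$ contains all multiples of $d$ in $[2hM,KM]$.

Let $P$ be the set of integers with at least $\gamma_1^2M/10$ representations $s+s'$, where $s<s'$ lie in $S$. There are at least $0.4\gamma_1^2M^2$ pairs $s<s'$. At most $0.2\gamma_1^2M^2$ of them have a sum outside $P$, and each sum arises at most $M/2$ times. So $\#P\ge0.4\gamma_1^2M$. Let $g=\gcd P$ and $l=\max P$. Then $g\le2M/\#P\le h$, so $g$ divides $d$.

The residues of $P$ modulo $l$ are distinct, include $0$, and generate $g\mathbb Z/l\mathbb Z$. By~\eqref{eq:kneser}, every multiple of $d$ in $[2hM,KM]$ is a sum of $h$ elements of $P$ and a nonnegative multiple of $l$. As $l\ge\#P$, it is a sum of boundedly many elements of $P$. The pairs representing a given element of $P$ are disjoint, so we can choose pairwise disjoint pairs for these summands greedily. This proves the claim.

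By symmetry, it now suffices to show the following for $KM\le t\le|\sigma|/2$:
\[
t\in\Sigma(\sigma)\iff t\text{ is congruent modulo $d$ to an element of }\Sigma(\sigma)\cap[0,dM].
\]
Any $d$ integers contain a nonempty block with sum divisible by $d$. Deleting such blocks, we see that every subsum is congruent to one with fewer than $d$ terms. This gives the forward implication.

For the converse, take a subpartition $\sigma_0$ with fewer than $d$ parts and $|\sigma_0|\equiv t \pmod d$. Let $S$ consist of the $\lceil\gamma_1M\rceil$ smallest part sizes of $\sigma$ not occurring in $\sigma_0$. Then $|S|\le|\sigma|/4$. Split the parts outside $\sigma_0\cup S$ into blocks of at most $d$ parts with sums divisible by $d$, leaving fewer than $d$ parts over. Since $|\sigma|\ge(\gamma M)^2/2$, the blocks have total size at least $3|\sigma|/4-2dM\ge|\sigma|/2$.

Add the blocks to $\sigma_0$ one at a time. The amount still needed to reach $t$ is always a multiple of $d$. It starts at $2hM$ or more, drops by at most $dM$ in each step, and ends at $0$ or less. At some stage it lies in $[2hM,KM]$, and the claim supplies it from $S$.
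\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
Let $\Theta$ be the set of partitions of size at most $n$ with at most $3\delta L$ part sizes. By Lemma~\ref{lem:thin}, we can fix $\delta\in(0,1/2)$ so that $\#\Theta\le e^{\eps L}$. Let $M=\lfloor L/\delta\rfloor$. We include the pair $(0,\varnothing)$ in our family, to cover the cases in which $S=\varnothing$.

\smallskip\noindent\emph{Step 1: discarding redundant parts.}
Write $\pi=\sigma\cup\tau$, where $\sigma$ consists of the parts in $(\delta L,M]$. At most $A\delta L$ parts exceed $M$, so $\tau$ has at most $2\delta L$ part sizes. If $\sigma$ has at most $\delta L$ part sizes, take $\theta=\pi$, $S=\varnothing$ and $j=0$.

Otherwise let $j=|\sigma|>0$, and take $K$ from Lemma~\ref{lem:period} with $\gamma=\delta^2$. Let $B$ be a minimal subpartition of $\sigma$ having the same subsums in $[0,KM]$. We shall choose $\theta$ and $S$ with $\theta\cup S=\tau\cup B$. Then (ii) is clear, and (iii) follows from $\Sigma(\pi)=\Sigma(\tau)+\Sigma(\sigma)$. The partition $\tau\cup B$ determines $\tau$ and $B$, so (i) follows from Lemma~\ref{lem:period}. If $B$ has fewer than $\sqrt L$ part sizes, take $S=\varnothing$. Assume from now on that it has at least that many.

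By minimality, for each part size $b$ of $B$ there is a subsum of $B$ in $[0,KM]$ which is lost when one copy of $b$ is removed. Fix a subpartition $B_b$ of $B$ with this sum. It contains all copies of $b$ and has at most $k=K/\delta^2$ parts. Moreover:
\begin{quote}
$(*)$ \ $b$ is not a sum of different part sizes of $B$ that do not occur in $B_b$. If $b$ is repeated in $B$, the same holds for $2b$.
\end{quote}
Otherwise we could exchange one or two copies of $b$ in $B_b$ for these parts.

\smallskip\noindent\emph{Step 2: few part sizes are repeated.}
On the part sizes repeated in $B$, form a graph by joining each $b$ to the other sizes occurring in $B_b$. Its average degree is at most $2k$, so it has an independent set with at least a fraction $1/(2k+1)$ of the vertices. By $(*)$, this set has no three-term progression. By Theorem~\ref{thm:roth}, only $o(L)$ part sizes are repeated.

\smallskip\noindent\emph{Step 3: forbidden differences.}
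Let $P$ consist of the $\lceil\sqrt L\,\rceil$ smallest part sizes of $B$, and let $m_0=\max P$. Put $t=\lfloor\frac14\log_2L\rfloor$, and draw a set $D$ of $t$ elements from $P$ at random without replacement. For any nonempty set of draws, conditioning on all draws but one shows that their sum takes a given value with probability at most $1/(\#P-t)$. So a given positive integer lies in $\Sigma(D)$ with probability at most $2^t/(\#P-t)=O(L^{-1/4})$.

Call a part size $b$ \emph{spoiled} if some part $v$ of $B_b$ has $v\in D$ or $b-v\in\Sigma(D)\setminus\{0\}$. The expected number of spoiled sizes is $O(L^{3/4})$. Fix $D$ attaining this bound. Let $S$ be the set of part sizes of $B$ which exceed $m_0$ and are neither repeated nor spoiled. Then $B\setminus S$ has $o(L)$ part sizes, so $\theta=\tau\cup(B\setminus S)$ lies in $\Theta$.

No two elements $v<b$ of $S$ have $b-v\in\Sigma(D)$. For if they did, then neither $v$ nor any element of $D$ would occur in $B_b$, because $b$ is not spoiled. Since $v\notin D$, this contradicts $(*)$.

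\smallskip\noindent\emph{Step 4: containers.}
Join two different elements of $(m_0,M]$ when their distance lies in $\Sigma(D)$. The set $S$ is independent in this graph, so Lemma~\ref{lem:cont} with $\Delta=\sqrt t$ places it in a container $C$. There are $e^{o(L)}$ choices of $(m_0,D,C)$ in all. It remains to bound $\#C$.

Put $r=\lfloor t^{1/5}\rfloor$, draw $d_1,\ldots,d_r$ from $D$ at random without replacement, and let
\[
C_i=C+d_1+\cdots+d_i\subseteq[1,\,M+rm_0],\qquad 0\le i\le r.
\]
For $i<i'$, the number $\#(C_i\cap C_{i'})$ counts the $v\in C$ with $v+d_{i+1}+\cdots+d_{i'}\in C$. This last point must be one of the fewer than $\Delta$ neighbors of $v$ in $C$, and it equals any given one with probability at most $1/(t-r)$. So $\E\,\#(C_i\cap C_{i'})\le M\Delta/(t-r)$. Bonferroni's inequality now gives
\[
(r+1)\,\#C\le M+rm_0+\frac{r^2M\Delta}{t-r}\le rm_0+2M.
\]
Since $r\to\infty$, we obtain $\#C\le m_0+o(L)$. \qed

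\subsection{Stability}
Only containers close to the window $W$ contribute.

\begin{lemma}\label{lem:stab}
Fix $\eps\in(0,1)$. There is a family $\Theta'$ of at most $e^{2\eps L}$ partitions with the following property. To all but $o(Z)$ sets $T\in\T_n$ one can assign a partition $\pi$ representing $T$, together with $\theta\in\Theta'$, $S\subseteq W$ and $j\in[0,n]$, so that {\rm(i)--(iii)} of Theorem~\ref{thm:cover} hold.
\end{lemma}

\begin{proof}
Let $(m_0,C)$ satisfy~\eqref{eq:C}, and put $w_0=w(2m_0/L)$. Write
\[
\log Q(C)=w_0\,\#C+\sum_{i\in C}\bigl(w(i/L)-w_0\bigr).
\]
Since $w$ is decreasing, this gives
\[
\log Q(C)\le L\,G(m_0/L)+o(L)-\sum_{i\in C,\ i>2m_0}\bigl(w_0-w(i/L)\bigr).
\]
Suppose that $\#(C\setminus W)>\eps L$. If $|m_0/L-a|\ge\eps/10$, then $G(m_0/L)$ is bounded away from $A$. Otherwise at least $\eps L/2-2$ elements of $C$ exceed $2m_0+\eps L/5$, and the last sum is at least a constant times $L$. In both cases $\log Q(C)\le(A-c_2)L$ for large $n$, where $c_2\in(0,\eps)$ depends only on $\eps$.

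Now apply Theorem~\ref{thm:cover}, with $c_2/2$ in place of $\eps$, to one representative of each $T$. By~\eqref{eq:boltz}, the containers with $\#(C\setminus W)>\eps L$ account for at most $e^{c_2L/2+o(L)}\,e^{AL}\,e^{(A-c_2)L}=o(Z)$ sets. For the other sets, move $S\setminus W$ into $\theta$. This does not change $\theta\cup S$, and it leaves at most $e^{c_2L/2+o(L)}\,2^{\eps L}\le e^{2\eps L}$ possibilities for $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:T2}}
In this proof, $S$ denotes the subset of $W$ given by Lemma~\ref{lem:stab}.

\smallskip\noindent\emph{Step 1: there are no gaps in the middle.}
Fix $\zeta\in(0,1/100)$ and put $J=[(2a+\zeta)L,\,(4a-\zeta)L]$. We claim that all but $o(Z)$ sets $T\in\T_n$ satisfy the following:
\begin{enumerate}
\item[(a)] $T$ has a representative in which every element of $J$ is a sum of two different part sizes;
\item[(b)] $T\supseteq[(2a+\zeta)L,\ n-(2a+\zeta)L]$.
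\end{enumerate}

Let $W_1$ consist of the elements of $W$ whose residue modulo $10^4$ is less than $100$ or divisible by $100$. Then $|W_1|\le0.02\cdot\frac32a^2L^2<0.1n$. Every residue is a sum of two such residues. So every element of $J$ has at least $\zeta L/(3\cdot10^4)$ disjoint representations as a sum of two different elements of $W_1$.

Call $S\subseteq W$ \emph{rich} if $|S|\ge0.9n$ and $(S\cap W_1)\hp(S\cap W_1)\supseteq J$. The second condition fails for $\bS_W$ with probability $e^{-\Omega(L)}$. Apply~\eqref{eq:boltz} to this event with $j=n$, and to all subsets of $W$ with $j=0.9n$. It follows that at most $Ze^{-c_3L}$ subsets of $W$ with sum at most $n$ are not rich, where $c_3=c_3(\zeta)>0$. By Lemma~\ref{lem:stab} with $\eps<c_3/3$, the set $S$ is rich for all but $o(Z)$ sets $T$. This gives~(a).

If $S$ is rich, then $|S\setminus W_1|\ge0.8n$. The elements of $W$ above $(2a-3\zeta)L$ add up to less than this. So $S\setminus W_1$ has an element which is at most $(2a-3\zeta)L\le\#J$. If the subsums of a partition contain $N$ consecutive integers, adjoining a part $v\le N$ extends this interval by $v$ to the right. Start with $J\subseteq\Sigma(S\cap W_1)$ and adjoin the element just found. The interval is now longer than $2aL$, so all other elements of $S\setminus W_1$ can be adjoined in turn. Thus $T\supseteq\Sigma(S)\supseteq[(2a+\zeta)L,\,0.8n]$, and (b) follows by symmetry.

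\smallskip\noindent\emph{Step 2: there are no small parts.}
We show that only $o(Z)$ sets have $m<(a-\eta/3)L$. For such an $m$, call $y\in S$ \emph{removable} if
\[
y-m\in S\qquad\text{and}\qquad y+m\in S\cup[2aL,\infty).
\]
At least $\eta L/3-2$ integers $y\in W$ have $y-m\in W$. Each triple $\{y-m,y,y+m\}$ meets at most four others, so we can select a fifth of these triples pairwise disjoint. With probability at least $\rho(2a)^3$, the set $\bS_W$ contains all elements of a given triple that lie in $W$, and then $y$ is removable. So $\bS_W$ has no removable element with probability at most $e^{-c_4L}$, where $c_4=c_4(\eta)>0$ does not depend on $m$.

Apply Step~1 with $\zeta<c_4/4$, and Lemma~\ref{lem:stab} with $\eps<c_4/4$. Let $T$ be exceptional for neither, with $m<(a-\eta/3)L$. By (iii), $m$ is a part of $\theta$, and
\begin{equation}\label{eq:init}
T\cap[0,2aL)=\bigl(\Sigma(\theta)+(S\cup\{0\})\bigr)\cap[0,2aL).
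\end{equation}
Deleting a removable $y$ from $S$ does not change the right side. Indeed, let $v\in\Sigma(\theta)$ and $v+y<2aL$. As $m$ is a part of $\theta$, one of $v+m$ and $v-m$ lies in $\Sigma(\theta)$. In the first case, $v+y=(v+m)+(y-m)$. In the second, $v+y=(v-m)+(y+m)$, where $y+m<2aL$ and hence $y+m\in S$.

After repeated deletions, \eqref{eq:init} holds with a set $S$ that has $|S|\le n$ and no removable element. By (b) and symmetry, $T$ is determined by $\theta$, this set $S$, and $T\cap[2aL,(2a+\zeta)L]$. Summing over $m$ and using~\eqref{eq:boltz}, we find that the number of such $T$ is
\[
O\bigl(L\cdot e^{2\eps L}\cdot Ze^{-c_4L}\cdot2^{\zeta L}\bigr)=o(Z).
\]

\smallskip\noindent\emph{Step 3: conclusion.}
Take $\zeta=\eta/3$ in Step~1. All but $o(Z)$ sets satisfy (a), (b) and $m\ge(a-\eta/3)L$. The least element of $J$ is a sum of two parts, so also $m\le(a+\eta/3)L$. Every integer in $(2m+\eta L,\,3m)$ lies in $J$. By (a) it is a sum of two different part sizes, and both lie in $[m,2m)$. Hence $F\le\eta L$. Finally, (b) gives $T\supseteq[3m,n-3m]$. \qed

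\section{Final remarks and open problems}\label{s:final}

\subsection{}
The lower exponents $0.361$ and $0.51$ of~\cite{DEN,NS} agree with the true values in all the digits stated. The lower bounds on the logarithmic scale should therefore be credited to those papers. The contributions here are the matching upper bound, the asymptotic formulas and the description of a typical set.

\subsection{}
Obtaining a limit shape through a bijection to independent parts, as in Theorem~\ref{thm:shape}, follows~\cite{DP}. The transfer theorems of that paper concern linear and geometric bijections, so they do not apply to $\Sigma$ directly. Inequality~\eqref{eq:boltz} and Lemma~\ref{lem:llt} are standard features of Fristedt's model~\cite{Fri}.

\subsection{}
We first obtain a coarse structure from containers, and then count exactly near the extremal structure. This order of argument comes from the proofs of the Cameron--Erd\H{o}s conjecture by Green~\cite{Gre} and Sapozhenko~\cite{Sap2}. The bound $\#C\le m_0+o(L)$ is an approximate version of the familiar fact that a numerical semigroup with least positive element $m$ has at most $m$ minimal generators.

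\subsection{}
Green and Morris~\cite{GM} proved that the sumset of a random set of density $1/2$ omits at least $s$ positive integers with probability $2^{-s/2+o(s)}$. An estimate of this kind would not suffice for Lemma~\ref{lem:miss}, since~\eqref{eq:z} places $z$ exactly at the corresponding critical value. We do not know closed forms for $\E z^\mu$ and $\E z^\nu$, nor the true rate of convergence in Theorem~\ref{thm:main}.

\subsection{}
Theorem~\ref{thm:class} gives only the logarithm of $\widehat p_{r,d}(n)$, and an asymptotic formula for $d\ge2$ remains to be found. Sparse sets of parts, such as the squares, require a different argument, because Lemma~\ref{lem:period} and our use of Roth's theorem depend on positive density.

\end{document}
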